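\documentclass[reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\X}{\mathcal X}
\newcommand{\Oh}{\mathcal O}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\para}[1]{\smallskip\noindent\textbf{#1.}}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}
\title[Hidden monotone games with degenerate representations]{Optimal convergence rates in hidden monotone games\\ with degenerate representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

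\begin{abstract}
In a hidden monotone game, the players control the strategies of a monotone game through nonlinear maps. The $\Oh(\log T/\sqrt T)$ guarantee of Sakos et al.\ for such games requires uniformly nondegenerate Jacobians, which excludes every compact strategy space. It also concerns an average for which no controls are computed. We remove both restrictions. For representations adapted to a self-concordant barrier, such as the sigmoid and the softmax, an uncoupled method computes controls with expected gap $\Oh(\sqrt{\log T/T})$ from $T$ stochastic gradients and $T$ Jacobians. If the least singular value is only bounded below by the $p$-th power of the distance to the boundary, we obtain $\Oh(T^{-1/(2+2p)})$. Both rates are optimal among dimension-free guarantees: the first including its logarithm, and the second for every $p\ge1$.
\end{abstract}
\maketitle

\section{Introduction}

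When the strategies of a game are produced by parametric models, the players' losses are rarely convex in the parameters, even if the game played by the models' outputs is monotone. The study of these \emph{hidden} games began with continuous-time dynamics \cite{VFP19,VFP21,MSGP22}. Sakos, Vlatakis-Gkaragkounis, Mertikopoulos and Piliouras \cite{SVMP} then introduced preconditioned hidden gradient descent (PHGD). Their Theorem~1 states that, with stochastic gradients, the average of its latent iterates has expected gap $\Oh(\log T/\sqrt T)$.

That result has two limitations. First, as its authors note, the method does not provide controls that realize the average. Second, the singular values of the representation's Jacobian must be bounded away from zero everywhere. D'Orazio et al.\ \cite{DOr} observed that this forces the latent space to be unbounded, whereas the proof in \cite{SVMP} uses a finite diameter. In particular, mixed strategies produced by a softmax are not covered. The difficulty is that the Jacobian degenerates near the boundary, where equilibria often lie, and there the preconditioner amplifies the noise without bound. This leads to our question:
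\begin{center}\itshape
How fast can players compute equilibrium controls\\ when the representation degenerates at the boundary?
\end{center}

To our knowledge, later work leaves this open. The surrogate-loss method of \cite{DOr} treats strongly monotone problems, assuming sufficient descent in an inner loop. Two-player zero-sum games have been studied for convex Markov games \cite{KVGP} and for overparametrized networks \cite{PV}. Single-agent results appear in \cite{FHH}, for maps with a Lipschitz inverse, and in \cite{Bar}, for online learning.

\para{Our results \& techniques}
As in \cite{SVMP}, we only assume that the stochastic gradients have bounded second moments in the control space. We obtain the following rates for the expected gap of explicitly computed controls.
\begin{center}
\begin{tabular}{lll}
\hline
Representation & Upper bound & Lower bound\\
\hline
uniformly nondegenerate, as in \cite{SVMP} & $T^{-1/2}$ & matching\\
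adapted to a barrier & $\sqrt{\log T/T}$ & matching\\
adapted, with bounded latent noise & $T^{-1/2}$ & matching\\
$\sigma_{\min}\gtrsim(\text{distance to the boundary})^p$ & $T^{-1/(2+2p)}$ & matching for $p\ge1$\\
\hline
\end{tabular}
\end{center}
In the adapted case we also obtain the optimal bound $\Oh(\sqrt{\log(2/\delta)/T})$ with probability $1-\delta$.

Our methods use several known tools: numerical continuation \cite{AG}, stochastic extragradient \cite{Kor,JNT} with clipping \cite{Gor}, and central paths of monotone operators \cite{NN}. The reading of PHGD as a Gauss--Newton step toward a latent target is due to \cite{DOr}. The use of barriers against noise that explodes at the boundary comes from bandit optimization \cite{AHR}. The lower bounds combine random hidden directions and rarely informative samples, as in \cite{Arj}, with new constructions of games and representations.

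\section{Problem setup and preliminaries}

Each player $i\in\{1,\dots,N\}$ chooses controls $\theta_i\in\R^{m_i}$. A \emph{representation map} $\chi_i$ sends $\R^{m_i}$ onto a dense subset of a closed convex set $\X_i\subseteq\R^{d_i}$, and its Jacobian $J_i$ is $\beta$-Lipschitz. We write $\chi=(\chi_i)_i$, $J=\bigoplus_iJ_i$ and $\X=\prod_i\X_i$. The losses are $\ell_i=f_i\circ\chi$, and the latent field $g=(\nabla_{x_i}f_i)_i$ is monotone.

Fix a compact convex \emph{test domain} $\C=\prod_i\C_i\subseteq\X$ of diameter at most $D$. When $\X$ is compact, we take $\C=\X$. On $\C$, the field $g$ is $L$-Lipschitz and $\|g\|\le G$. The \emph{depth} $\Delta_i(x_i)$ is the distance from $x_i$ to the complement of $\C_i$. The players start at $\theta^0$, and $x^0=\chi(\theta^0)$ satisfies $\Delta_i(x_i^0)\ge\varrho$ for all $i$, where $\varrho\in(0,1]$. We use the merit function of \cite{SVMP},
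\[
\Gap(\theta)=\sup_{x\in\C}\ip{g(x)}{\chi(\theta)-x},
\]
which lies in $[0,GD]$ when $\chi(\theta)\in\C$.

\begin{assumption}\label{as}
In round $t$, the players choose $\theta_t$ and player $i$ receives $V_{i,t}$. Conditionally on the past and on $\theta_t$, we have $\E V_{i,t}=\nabla_{\theta_i}\ell_i(\theta_t)$ and $\E\|V_t\|^2\le M^2$.
\end{assumption}

This follows from Assumption~1 of \cite{SVMP}. We replace their Assumption~2 by one of the following conditions.

\begin{definition}
The representation is \emph{adapted} if each $\C_i$ has a $\nu_i$-self-concordant barrier $h_i$ such that, for some $\kappa>0$,
\begin{equation}\tag{A}\label{A}
J_i(\theta_i)J_i(\theta_i)^\top\succeq\kappa^2\,[\nabla^2h_i(x_i)]^{-1}\qquad\text{whenever }x_i=\chi_i(\theta_i)\in\intr\C_i.
\end{equation}
It has \emph{order $p\ge0$} if, at the same points,
\begin{equation}\tag{S}\label{S}
J_i(\theta_i)J_i(\theta_i)^\top\succeq\kappa^2\Delta_i(x_i)^{2p}I.
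\end{equation}
\end{definition}

The representations of \cite{SVMP} have order $0$. Adapted representations have order $1$ (Lemma~\ref{lem:barrier}). With $\|v\|_x^2=v^\top\nabla^2h_i(x)v$, condition \eqref{A} says that each latent direction $v$ equals $J_i\eta$ for some $\eta$ with $\|\eta\|\le\|v\|_x/\kappa$.

\begin{example}\label{ex}
The softmax is adapted to the barrier $-\sum_k\log x_k$ on the simplex, viewed in its affine hull: take $\eta_k=v_k/x_k$. The sigmoid is adapted to $-\log x-\log(1-x)$, with $\kappa=1/\sqrt2$. The map $w\mapsto u=w\tanh\|w\|/\|w\|$ is adapted to $-\log(1-\|u\|^2)$ on the unit ball, with $\kappa=\nu_i=1$. Indeed, its radial singular value is $1-\|u\|^2$ and the others are at least $\sqrt{1-\|u\|^2}$. These maps remain adapted when preceded by a network with a Lipschitz Jacobian satisfying Assumption~2 of \cite{SVMP}.
\end{example}

\begin{example}
The softsign $\theta\mapsto\theta/(1+|\theta|)$ has order $2$.
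\end{example}

\begin{remark}
If $\X$ is unbounded, the restriction to a test domain is necessary. Appendix~\ref{app:unbounded} shows that the gap over all of $\X$ admits no uniform rate, even when $\chi$ is the identity.
\end{remark}

\para{Protocol and notation}
A method plays $T$ rounds and outputs $\hat\theta_T$ with $\chi(\hat\theta_T)\in\C$. The \emph{primitives} are $N,D,G,L,M,\beta,\kappa,\varrho$, together with $p$ or $\nu=\sum_i\nu_i\ge1$. Implicit constants depend only on these, so the dimensions enter only through them. Our methods know $T$ and the primitives. They are uncoupled: player $i$ uses only $\C_i$, $h_i$, the signal $V_{i,t}$, and the values of $\chi_i$ and $J_i$ at the control played in each round. We put $h=\sum_ih_i$ and write $\|\cdot\|_x$ and $\|\cdot\|_x^*$ for its local norm and the dual norm.

\section{Hidden gradients and lifting}\label{sec:alg}

\subsection{Moving between the layers}
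When $J$ has full row rank, the chain rule shows that $(J^+)^\top V_t$ is an unbiased estimate of $g(\chi(\theta_t))$, where $J^+$ is the pseudoinverse. To estimate $g$ at a prescribed point $x$, the players must first move there.

Let $\bar p=\max\{p,1\}$, with $\bar p=1$ in the adapted case. Given a depth $r\in(0,\varrho]$ and a small constant $a>0$, the \emph{lift} of $x$ starts from $\theta^0$ and $s_0=1$, and iterates
\begin{equation}\tag{Lift}\label{lift}
\begin{aligned}
\rho_k&=(1-s_k)r+s_k\varrho,\qquad s_{k+1}=\max\{0,\ s_k-a\rho_k^{2\bar p}/D\},\\
\theta^{k+1}&=\theta^k+J(\theta^k)^+\big[x+s_{k+1}(x^0-x)-\chi(\theta^k)\big]
\end{aligned}
\end{equation}
until $s_k=0$. Each step takes one round and one pseudoinverse, as does a step of PHGD. The number of steps does not depend on $x$, so the players stay synchronized.

\begin{lemma}\label{lem:lift}
Under \eqref{S}, there is $a_0\in(0,1/2]$, depending only on the primitives, with the following property. If $a\le a_0$ and $\Delta_i(x_i)\ge r$ for all $i$, then \eqref{lift} stops after $\Oh(r^{1-2\bar p}/a)$ rounds at a point $\theta$ with $\|\chi_i(\theta_i)-x_i\|\le ar$ for all $i$.
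\end{lemma}

An \emph{$(r,B)$-query} at $x$ lifts $x$ with depth $r$, holds the resulting controls for $B$ rounds, and returns the average of $(J^+)^\top V_t$ over these $B$ rounds.

\subsection{The two methods}
Let $Q$ be a compact convex product set and $H$ a block-diagonal positive definite matrix. Put $P_w(\xi)=\argmin_{x\in Q}\{\ip\xi x+\frac12\|x-w\|_H^2\}$, which each player can compute separately. Given estimates $\hat F$ of a field $F$, \emph{hidden extragradient} runs
\begin{equation}\tag{HEG}\label{HEG}
y_k=P_{w_k}(\gamma\hat F(w_k)),\qquad w_{k+1}=P_{w_k}(\gamma\hat F(y_k)),\qquad k=1,\dots,K,
\end{equation}
and returns $\bar y=K^{-1}\sum_ky_k$.

\para{Method 1: hidden path following}
Let $A$ be a large constant and $\delta\in(0,1)$. Set
\[
\tau_j=5GD\Big(1+\frac1{16\sqrt\nu}\Big)^{-j},\qquad C_1=\frac{(2\nu+2)\tau_0+GD}{\varrho},\qquad r_j=\frac{\tau_j}{4C_1}.
\]
Start from $z_0=\argmin h$. In epoch $j=0,\dots,\bar j$, run \eqref{HEG} from $w_1=z_j$ with
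\begin{gather*}
F=g+\tau_j\nabla h,\qquad H=\nabla^2h(z_j),\qquad Q=\textstyle\prod_i\{x_i:\|x_i-z_{j,i}\|_{z_{j,i}}\le\frac12\},\\
\gamma=\frac1{2(LD^2+4\tau_0)},\qquad B=\lceil A/\tau_j\rceil,\qquad K=B\,\big\lceil A(\log(2/\delta)+\bar j-j)\big\rceil,
\end{gather*}
and set $z_{j+1}=\bar y$. Each value of $g$ is estimated by an $(r_j,B)$-query, after which each player projects their block onto the ball of radius $8M/\kappa$ for $\|\cdot\|^*_{z_{j,i}}$. The output is the lift of $z_{\bar j+1}$ with depth $r_{\bar j}$. A player whose lift ends outside $\C_i$ outputs $\theta_i^0$ instead.

\para{Method 2: a shrunken domain}
Given $\varepsilon\in(0,1)$ and $q\ge0$, run \eqref{HEG} from $w_1=x^0$ with
\[
F=g,\quad H=I,\quad Q=(1-\varepsilon)\C+\varepsilon x^0,\quad\gamma=1/(2L),\quad K=\lceil1/\varepsilon\rceil,
\]
using $(\varepsilon\varrho,\lceil\varepsilon^{-1-2q}\rceil)$-queries. The output is the lift of $\bar y$ with depth $\varepsilon\varrho$.

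\section{Convergence analysis and results}\label{sec:results}

\subsection{Convergence results}
Throughout, Assumption~\ref{as} holds and $T\ge2$ counts all rounds, including those spent lifting.

\begin{theorem}[Adapted representations]\label{thm:adapted}
Under \eqref{A}, for every $\delta\in(0,1)$, Method~1 can be tuned so that
\[
\Gap(\hat\theta_T)=\Oh\big(\sqrt{\log(2/\delta)/T}\big)\qquad\text{with probability at least }1-\delta.
\]
With $\delta=1/T$, it achieves $\E\Gap(\hat\theta_T)=\Oh(\sqrt{\log T/T})$.
\end{theorem}

\begin{theorem}[Representations of order $p$]\label{thm:order}
Under \eqref{S}, Method~2 can be tuned so that
\[
\E\Gap(\hat\theta_T)=\Oh\big(T^{-1/(2+2p)}\big).
\]
It achieves $\Oh(1/\sqrt T)$ if $p\le1$ and the latent noise is bounded, meaning that $(J^+)^\top V_t$ has conditional second moment at most $M^2$.
\end{theorem}

The case $p=0$ gives Theorem~1 of \cite{SVMP} on a compact test domain, without the logarithm and with computed controls. The main gain is that both theorems apply to compact latent spaces, wherever the equilibria lie.

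Both proofs use the following form of the standard extragradient estimate \cite{JNT}.

\begin{lemma}[Template inequality]\label{lem:template}
Suppose that, for $\|\cdot\|_H$ and its dual $\|\cdot\|_*$, the set $Q$ has diameter at most $\Omega$ and $F$ is $1/(2\gamma)$-Lipschitz on $Q$. Let $e_k=\hat F(y_k)-F(y_k)$, $e_k'=\hat F(w_k)-F(w_k)$ and $R=\max_{x\in Q}K^{-1}\sum_k\ip{F(y_k)}{y_k-x}$. Then
\[
KR\le\frac{\Omega^2}{2\gamma}+\frac{3\gamma}2\sum_k\big(\|e_k\|_*^2+\|e_k'\|_*^2\big)+\sum_k\ip{e_k}{w_1-y_k}+\Omega\Big\|\sum_ke_k\Big\|_*.
\]
\end{lemma}

In Method~1, this controls only test points in the small set $Q$. The bound for other test points grows linearly with their local distance, and the barrier supplies a negative term that cancels this growth.

\subsection{Optimality}
The next result applies to all methods, including centralized randomized ones that know $\chi$ completely.

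\begin{theorem}[Lower bounds]\label{thm:lower}
In each case below there are fixed values of the primitives and a constant $c>0$ such that, for all large $T$ and every method, some game and feedback with these primitives have the stated property.
\begin{enumerate}
\item[(a)] The representation is adapted, $\X$ is compact, and $\E\Gap(\hat\theta_T)\ge c\sqrt{\log T/T}$.
\item[(b)] For a given $p\ge1$, the representation has order $p$, $\X$ is compact, and $\E\Gap(\hat\theta_T)\ge c\,T^{-1/(2+2p)}$.
\item[(c)] For any $\delta\in[e^{-T},1/8]$, we have $\Gap(\hat\theta_T)\ge c\sqrt{\log(1/\delta)/T}$ with probability greater than $\delta$. Here the latent noise is bounded, and $\chi$ can be either the sigmoid or the identity.
\end{enumerate}
\end{theorem}

Thus, in the adapted case, accuracy $\Oh(1/\sqrt T)$ is attainable with any fixed probability below one, but not in expectation. Part (b) with $p=1$ shows that \eqref{A} cannot be weakened to its consequence \eqref{S} in Theorem~\ref{thm:adapted}.

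\begin{remark}
Parts (a) and (b) use dimensions that grow with $T$, and feedback that satisfies Assumption~\ref{as} without coming from uniformly smooth sample losses. The map in (a) has no critical points. The map in (b) has critical points, all sent to the boundary of $\X$, which \eqref{S} allows.
\end{remark}

\section{Conclusion}

Hidden monotone games can be solved without uniformly nondegenerate representations, and the optimal rate is determined by how the Jacobian degenerates at the boundary. Our guarantees concern the output of new methods, not the trajectory of PHGD. We leave open whether the rates in Theorem~\ref{thm:lower}(a,b) can be improved in fixed dimension.

\appendix

\section{Omitted proofs from Section~\ref{sec:alg}}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Fix a player, drop the index, and write $p$ for $\bar p$. By \eqref{S}, $\sigma_{\min}(J)\ge\kappa\min\{1,\Delta\}^p$. Put $x^k=x+s_k(x^0-x)$ and $l_k=a\rho_k^{2p}\le\rho_k/2$. Depth is concave on $\C$, so $\Delta(x^k)\ge\rho_k$. Since $\varrho\le D$, we also have $\rho_{k+1}\ge\rho_k/2$, and hence $l_{k+1}\ge4^{-p}l_k$.

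We show by induction that $\|\chi(\theta^k)-x^k\|\le l_k$. This is clear for $k=0$. If it holds at $k$, then $\chi(\theta^k)$ has depth at least $\rho_k/2$, and $\|x^{k+1}-\chi(\theta^k)\|\le2l_k$. As $JJ^+=I$, Taylor's formula gives
\[
\|\chi(\theta^{k+1})-x^{k+1}\|\le\frac\beta2\Big(\frac{2l_k}{\kappa(\rho_k/2)^p}\Big)^2=\frac{2\beta4^pa}{\kappa^2}\,l_k\le l_{k+1},
\]
provided $2\beta16^pa\le\kappa^2$. The final error is therefore at most $ar^{2p}\le ar$.

For the count, note that $\rho_k\ge\varrho\max\{r,s_k\}$. So there are $\Oh(2^{j(2p-1)}/a)$ steps with $s_k\in(2^{-j-1},2^{-j}]$, and $\Oh(r^{1-2p}/a)$ steps with $s_k\le r$. Summing over the $j\ge0$ with $2^{-j}\ge r$ finishes the proof.
\end{proof}

\section{Auxiliary results for Section~\ref{sec:results}}

\subsection{The template inequality}
\begin{proof}[Proof of Lemma~\ref{lem:template}]
Write $\|\cdot\|$ for $\|\cdot\|_H$. For $x\in Q$, the optimality conditions of the two steps give
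\begin{align*}
2\gamma\ip{\hat F(y_k)}{w_{k+1}-x}&\le\|w_k-x\|^2-\|w_{k+1}-x\|^2-\|w_{k+1}-w_k\|^2,\\
2\gamma\ip{\hat F(w_k)}{y_k-w_{k+1}}&\le\|w_k-w_{k+1}\|^2-\|y_k-w_{k+1}\|^2-\|y_k-w_k\|^2.
\end{align*}
Adding them and using Young's inequality, we get
\[
2\gamma\ip{\hat F(y_k)}{y_k-x}\le\|w_k-x\|^2-\|w_{k+1}-x\|^2+\gamma^2\|\hat F(y_k)-\hat F(w_k)\|_*^2-\|y_k-w_k\|^2.
\]
By the Lipschitz bound, the last two terms total at most $3\gamma^2(\|e_k\|_*^2+\|e_k'\|_*^2)$. Now sum over $k$ and write $\ip{e_k}{x-y_k}=\ip{e_k}{w_1-y_k}+\ip{e_k}{x-w_1}$.
\end{proof}

\subsection{Barriers and the central path}
We use the following facts \cite[\S\S4.1--4.2]{Nes}, which hold for $h$ and for each $h_i$. Let $x\in\intr\C$ and $\rho=\|y-x\|_x$.
\begin{enumerate}
\item[(B1)] If $\rho<1$, then $y\in\intr\C$ and $(1-\rho)\|\cdot\|_x\le\|\cdot\|_y\le(1-\rho)^{-1}\|\cdot\|_x$. In particular, $\|\cdot\|\le D\|\cdot\|_x$.
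\item[(B2)] If $y\in\intr\C$, then $\ip{\nabla h(y)-\nabla h(x)}{y-x}\ge\rho^2/(1+\rho)$.
\item[(B3)] $\|\nabla h(x)\|_x^*\le\sqrt\nu$, and $\ip{\nabla h(x)}{y-x}\le\nu$ for $y\in\C$.
\end{enumerate}

\begin{lemma}\label{lem:barrier}
For $x\in\intr\C$ and $y\in\C$,
\begin{equation}\label{eq:barrier}
\ip{\nabla h(x)}{y-x}\le2\nu+2-\|y-x\|_x.
\end{equation}
Moreover, \eqref{A} implies \eqref{S} with $p=1$ and constant $\kappa/(2\nu+2)$.
\end{lemma}
\begin{proof}
Let $m=(x+y)/2$. By (B3), $\ip{\nabla h(m)}{m-x}=\ip{\nabla h(m)}{y-m}\le\nu$. By (B2), $\ip{\nabla h(m)-\nabla h(x)}{m-x}\ge\|m-x\|_x-1$. Subtracting and doubling gives \eqref{eq:barrier}. For a unit vector $v$ in block $i$, add \eqref{eq:barrier} at the two points $y=x\pm\Delta_i(x_i)v$. This yields $\|v\|_x\le(2\nu+2)/\Delta_i(x_i)$, which proves the second claim.
\end{proof}

For $\tau>0$, the map $x\mapsto\argmin_y\{\ip{g(x)}y+\tau h(y)\}$ is continuous from $\C$ to $\intr\C$. By Brouwer's theorem, $g+\tau\nabla h$ has a zero $x_\tau$. It is unique by (B2).

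\begin{lemma}\label{lem:path}
With the notation of Method~1, for all $j$ and all vectors $v$,
\[
\|x_{\tau_0}-z_0\|_{z_0}\le\tfrac14,\qquad\|x_{\tau_{j+1}}-x_{\tau_j}\|_{x_{\tau_j}}\le\tfrac1{15},\qquad\|v\|_{x_{\tau_j}}\le C_1\|v\|/\tau_j.
\]
\end{lemma}
\begin{proof}
Let $\rho=\|x_{\tau_0}-z_0\|_{z_0}$. Since $\nabla h(z_0)=0$, (B1) and (B2) give $\tau_0\rho^2/(1+\rho)\le\ip{g(x_{\tau_0})}{z_0-x_{\tau_0}}\le GD\rho$. Hence $\rho\le1/4$.

Next let $x=x_{\tau_j}$, $x'=x_{\tau_{j+1}}$ and $\rho=\|x'-x\|_x$. Monotonicity of $g$, (B2) and (B3) give
\[
0\le\ip{\tau_j\nabla h(x)-\tau_{j+1}\nabla h(x')}{x'-x}\le(\tau_j-\tau_{j+1})\sqrt\nu\,\rho-\tau_{j+1}\frac{\rho^2}{1+\rho}.
\]
So $\rho/(1+\rho)\le1/16$, which is the second bound.

Finally, \eqref{eq:barrier} gives $\|y-x\|_x\le2\nu+2+GD/\tau_j\le\varrho C_1/\tau_j$ for all $y\in\C$. Apply this to $y=x^0\pm\varrho v/\|v\|$ and use the triangle inequality.
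\end{proof}

\section{Proofs of Theorems~\ref{thm:adapted} and \ref{thm:order}}

We use the Bernstein form of \cite[Theorem~3.4]{Pin}. If Hilbert-valued martingale differences have norm at most $b$, and their conditional second moments sum to at most $s^2$, then their sum has norm at least $t$ with probability at most $2\exp(-t^2/(2s^2+2bt/3))$.

\begin{proof}[Proof of Theorem~\ref{thm:adapted}]
Call epoch $j$ \emph{centered} if $\|x_{\tau_j}-z_j\|_{z_j}\le1/4$. Epoch $0$ is centered by Lemma~\ref{lem:path}. Condition on the past at the start of a centered epoch, and write $z,\tau,r$ for $z_j,\tau_j,r_j$.

\emph{Step 1: geometry.}
By (B1), applied to each block, the local norms at points of $Q$ are within a factor $2$ of $\|\cdot\|_z$. So, for $\|\cdot\|_z$, the field $F$ is $(LD^2+4\tau_0)$-Lipschitz and $\tau/4$-strongly monotone on $Q$. The set $Q$ has diameter at most $\sqrt N$ and contains the ball of radius $1/4$ around $x_\tau$.

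For $x\in Q$, Lemma~\ref{lem:path} gives $\|v\|_x\le4\|v\|_{x_\tau}\le\|v\|/r$. Hence $\Delta_i(x_i)\ge r$ by (B1). Also $r\le\varrho$, so Lemma~\ref{lem:lift} applies. The latent point $\tilde x$ reached by the lift satisfies $\|\tilde x_i-x_i\|_{x_i}\le a\le1/2$, and therefore $\|\cdot\|_z^*\le4\|\cdot\|_{\tilde x}^*$.

\emph{Step 2: estimation errors.}
By \eqref{A},
\[
\|(J^+)^\top V_t\|_{\tilde x}^*\le\kappa^{-1}\|J^\top(J^+)^\top V_t\|\le\|V_t\|/\kappa.
\]
Put $\varsigma=4M/\kappa$ and $\|\cdot\|_*=\|\cdot\|_z^*$. Conditionally on the past, a query at $x$ returns $Y$ with mean $\mu=g(\tilde x)$, where $\|\mu\|_*\le\varsigma$ and $\E\|Y-\mu\|_*^2\le\varsigma^2/B$. The projection $\bar Y$ of $Y$ onto the product of balls of radius $2\varsigma$ satisfies $\|\bar Y-\mu\|_*\le\|Y-\mu\|_*$ and
\[
\|\bar Y-Y\|_*\le\sum_i(\|Y_i-\mu_i\|_*-\varsigma)_+\le\frac{\|Y-\mu\|_*^2}{4\varsigma}.
\]
Each error in Lemma~\ref{lem:template} is thus the sum of a bias of norm at most $b=\varsigma/(4B)+DL\sqrt N\,ar$ and a martingale difference $\xi$, with $\|\xi\|_*\le4\varsigma\sqrt N$ and conditional second moment at most $\varsigma^2/B$.

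Apply Bernstein's inequality with $t=K/B$ to three martingales: $\sum_k\xi_k$, $\sum_k\ip{\xi_k}{w_1-y_k}$, and the conditionally centered sum of $\|\xi\|_*^2$ over all $2K$ queries. Here $\xi_k$ belongs to the query at $y_k$. Each martingale has increments $\Oh(1)$ and $s^2=\Oh(K/B)$. So, with probability at least $1-6e^{-cK/B}$, Lemma~\ref{lem:template} gives
\[
R=\Oh(1/K+1/B+b+b^2)=\Oh\big((1/A+a)\tau\big).
\]
Neither $c>0$ nor the implicit constants depend on $A$ or $a$. We fix $A$ large and $a$ small so that $R\le\tau/1024$ on this event and $cA\ge5$. The failure probabilities of all epochs then sum to at most $6(\delta/2)^5/(1-e^{-5})\le\delta$.

\emph{Step 3: the next epoch is centered.}
Let $\Psi(x)=K^{-1}\sum_k\ip{F(y_k)}{y_k-x}$. Since $F(x_\tau)=0$, strong monotonicity and Jensen's inequality give
\[
\tfrac\tau4\|\bar y-x_\tau\|_z^2\le\Psi(x_\tau)\le R.
\]
Hence $\|\bar y-x_\tau\|_z\le1/16$ and $\|\bar y-x_\tau\|_{x_\tau}\le1/8$. By Lemma~\ref{lem:path} and (B1), $\|x_{\tau_{j+1}}-\bar y\|_{\bar y}\le\frac87(\frac1{15}+\frac18)<\frac14$.

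\emph{Step 4: from $Q$ to $\C$.}
The affine function $\Psi$ is nonnegative at $x_\tau$ and at most $R$ on the ball of radius $1/4$ around it. So $\Psi(x)\le R+4R\|x-x_\tau\|_z$ for every $x$. For $x\in\C$, monotonicity and \eqref{eq:barrier} now yield
\begin{align*}
\ip{g(x)}{\bar y-x}&\le\frac1K\sum_k\ip{g(y_k)}{y_k-x}=\Psi(x)+\frac\tau K\sum_k\ip{\nabla h(y_k)}{x-y_k}\\
&\le R+4R\|x-x_\tau\|_z+\tau\big(2\nu+2-\tfrac12\|x-\bar y\|_z\big)\le(2\nu+3)\tau.
\end{align*}
The final lift adds at most $G\sqrt N\,ar$. Thus $\Gap(\hat\theta_T)=\Oh(\tau_{\bar j})$ with probability at least $1-\delta$.

\emph{Step 5: counting rounds.}
A query in epoch $j$ takes $\Oh(1/\tau_j)$ rounds, whether or not the epoch is centered. The total number of rounds is deterministic and of order
\[
\sum_{j\le\bar j}\frac{\log(2/\delta)+\bar j-j}{\tau_j^2}=\Oh\Big(\frac{\log(2/\delta)}{\tau_{\bar j}^2}\Big).
\]
Taking the largest $\bar j$ that fits in $T$ rounds gives the first claim. If none fits, then $T=\Oh(\log(2/\delta))$ and the output $\theta^0$ suffices. Since the gap never exceeds $GD$, the choice $\delta=1/T$ gives the second claim.
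\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Take $a=a_0$, with $q=p$ for the first claim and $q=0$ for the second. Points of $Q$ have depth at least $\varepsilon\varrho$, so their lifts have depth at least $\varepsilon\varrho/2$. Each query therefore has bias $\Oh(\varepsilon)$ and variance $\Oh(\varepsilon^{-2q}\cdot\varepsilon^{1+2q})=\Oh(\varepsilon)$. Taking expectations in Lemma~\ref{lem:template} gives
\[
\E R=\Oh\big(1/K+\varepsilon+\sqrt{\varepsilon/K}\big)=\Oh(\varepsilon).
\]
Every $x\in\C$ is within $\varepsilon D$ of $Q$, so monotonicity gives $\ip{g(x)}{\bar y-x}\le R+\varepsilon GD$. The final lift adds $\Oh(\varepsilon)$. In both cases the number of rounds is $\Oh(\varepsilon^{-1}(\varepsilon^{-1-2q}+\varepsilon^{1-2\bar p}))=\Oh(\varepsilon^{-2-2q})$. Take $\varepsilon$ to be a large enough multiple of $T^{-1/(2+2q)}$, and output $\theta^0$ if this is at least $1$.
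\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

In this appendix, implicit constants depend at most on $p$. Put $\alpha=(4T)^{-1/2}$ and $n=32T(T+1)$, and let $\mathbb B$ be the closed unit ball of $\R^n$.

\subsection{Hiding a direction}
Suppose that the latent variables include one or two blocks $u_i\in\mathbb B$. For a unit vector $v$, let $\mathcal S_v$ be the slab on which $|\ip v{u_i}|\le\alpha$ for each such block.

\begin{lemma}\label{lem:hide}
Let $g^v$ be fields with $\|J^\top g^v\|=\Oh(1)$. Let $\bar g$ be independent of $v$, with $\|J^\top(g^v-\bar g)\|=\Oh(\alpha)$ whenever $\chi(\theta)\in\mathcal S_v$. Consider a \emph{reference run} of a method with feedback $J^\top\bar g+Z_t$, where the $Z_t$ are i.i.d., centered, and $\E\|Z_t\|^2\le1$.

Then each $g^v$ has a feedback satisfying Assumption~\ref{as} with $M=\Oh(1)$, and the runs can be coupled as follows. For uniformly random $v$, conditionally on the reference run, with probability at least $1/2$ the run on $g^v$ has the same output, and its latent image lies in $\mathcal S_v$.
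\end{lemma}
\begin{proof}
Outside the slab, return $J^\top g^v+Z_t$. Inside it, return
\[
J^\top\bar g+\alpha^{-2}\omega_tJ^\top(g^v-\bar g)+Z_t,
\]
where the $\omega_t$ are independent Bernoulli variables of mean $\alpha^2$. This feedback is unbiased and has second moment $\Oh(1)$.

Use the same $Z_t$ and the same internal randomness in both runs. The reference run is independent of $v$ and $(\omega_t)$. Some $\omega_t$ equals $1$ with probability at most $T\alpha^2=1/4$. By Chebyshev's inequality, one of the $T$ plays or the output of the reference run leaves the slab with probability at most $2(T+1)/(n\alpha^2)=1/4$. If neither happens, the runs agree by induction.
\end{proof}

\subsection{Proof of part (a)}
Player~1 controls $u\in\mathbb B$ through the map of Example~\ref{ex}, and player~2 controls $y\in[0,1]$ through the sigmoid. Their first and second derivatives are bounded independently of $n$. Let $Z_t$ be zero for player~1 and standard Gaussian for player~2. Put $r=(\log T/T)^{1/4}$.

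Our first game has $f_1=0$ and $f_2=y^2/2$, so its field is $g^0=(0,y)$. Testing at $\hat y/2$ shows that an output $(\hat u,\hat y)$ has gap at least $\hat y^2/4$.

For the other games, write $s=\ip vu$. Let $\phi_1,\phi_2$ be convex with $\phi_1'(t)=2\min\{t_+,r\}$ and $\phi_2'(t)=(t-r)_+$. Set
\[
W(s,y)=\phi_1(y+s)+\phi_2(y+2s),\qquad f_1=W-2sy,\qquad f_2=W+2sy-ry.
\]
The field $g^v=((\partial_sW-2y)v,\ \partial_yW+2s-r)$ is the sum of a convex gradient, a skew-symmetric linear map and a constant. It is therefore monotone, and its norm and Lipschitz constant are $\Oh(1)$. At $s=0$ we have $\partial_sW=2\min\{y,r\}+2(y-r)_+=2y$, and $g^v$ equals
\[
\bar g=(0,\ y-(r-y)_+).
\]
So Lemma~\ref{lem:hide} applies. Moreover, $g^v(-v,1)=(-2v,-2-r)$. Testing at this point shows that, in the game $g^v$,
\begin{equation}\label{eq:far}
\Gap\ge r-2\ip v{\hat u}-(2+r)\hat y.
\end{equation}

Let $\Pp_0$ and $\bar\Pp$ be the laws of the runs with feedback $J^\top g^0+Z_t$ and $J^\top\bar g+Z_t$, and let $\mathcal E=\{\hat y\le r/4\}$. If $\Pp_0(\mathcal E)<1/2$, the expected gap in the first game is at least $r^2/128$, and we are done.

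Suppose instead that $\Pp_0(\mathcal E)\ge1/2$. The means of the two feedbacks differ by $y(1-y)(r-y)_+\le r^2/4$. The chain rule and the data-processing inequality for relative entropy give
\[
\tfrac12\log\frac1{\bar\Pp(\mathcal E)}-\log2\le\mathrm{KL}(\Pp_0\|\bar\Pp)\le\frac{Tr^4}{32}=\frac{\log T}{32}.
\]
Hence $\bar\Pp(\mathcal E)\ge T^{-1/16}/4$. For large $T$, the right side of \eqref{eq:far} is at least $r/4$ when $\mathcal E$ occurs and the output is in the slab. By Lemma~\ref{lem:hide} and nonnegativity of the gap, some $v$ has $\E\Gap\ge rT^{-1/16}/32$. This exceeds $r^2=\sqrt{\log T/T}$ for large $T$.\qed

\subsection{Proof of part (b)}
We need a representation that degenerates along a face of the latent space in almost all directions.

\begin{lemma}\label{lem:map}
For $p\ge1$ and $r\in(0,1)$, there are $m$ and a map $\chi=(u,y,z)\colon\R^m\to\mathbb B\times[0,1]^2$ with the following properties. Its image is dense and contains $(0,\frac12,\frac12)$. It satisfies \eqref{S}, and $\|J\|$, $\beta$ and $1/\kappa$ are $\Oh(1)$. Finally, $\|Du(\theta)\|=\Oh(r^p)$ whenever $y(\theta)<r$.
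\end{lemma}
\begin{proof}
We build the map on a Hilbert space and then restrict it.

\emph{Step 1: an embedded half-space.}
For $\zeta=(w,\lambda)\in\R^n\times(0,\infty)$, consider the classical hyperbolic kernel \cite{FH}
\[
k(\zeta,\zeta')=\frac{2\lambda\lambda'}{\|w-w'\|^2+\lambda^2+\lambda'^2}=2\lambda\lambda'\int_0^\infty e^{-t(\lambda^2+\lambda'^2)}e^{-t\|w-w'\|^2}\,dt.
\]
The integral shows that $k$ is positive definite. So $k(\zeta,\zeta')=\ip{\Phi(\zeta)}{\Phi(\zeta')}$ for a smooth map $\Phi$ into the unit sphere of a Hilbert space $\mathcal H$, which we take to be the closed span of its image. Each map $(w,\lambda)\mapsto(w_0+\lambda_0w,\lambda_0\lambda)$ preserves $k$, and so corresponds to a linear isometry of $\mathcal H$.

Let $o=(0,1)$ and $t=\|\zeta-o\|$. Then
\[
\|\Phi(\zeta)-\Phi(o)\|^2=\frac{2t^2}{t^2+2\lambda}\ge\frac{2t^2}{t^2+2t+2}.
\]
Thus $D\Phi(o)$ is an isometric embedding, and $\Phi(\zeta)$ is near $\Phi(o)$ only if $\zeta$ is near $o$. Inner products of derivatives of $\Phi$ are derivatives of $k$. Hence the first three derivatives of $\Phi$ have operator norms bounded independently of $n$ on a fixed ball around $o$.

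It follows that there is an absolute constant $e_1>0$ with this property: if $\|\theta-\Phi(o)\|<5e_1$, then $\frac12\|\theta-\Phi(\cdot)\|^2$ attains its minimum only in a small ball around $o$, on which its Hessian lies between $I/2$ and $2I$. The minimizer $\zeta(\theta)$ is therefore unique. By the implicit function theorem, its derivative is the inverse Hessian composed with $D\Phi^*$, and its second derivative is $\Oh(1)$.

Let $e(\theta)$ be the distance from $\theta$ to the image of $\Phi$. By symmetry, $\zeta(\theta)=(w,\lambda)$ is defined on the whole tube $\{e<5e_1\}$, with first and second derivatives $\Oh(\lambda)$. For $e\ge e_1$, the gradient $\nabla e=(\theta-\Phi(\zeta))/e$ is a unit vector orthogonal to the range of $D\Phi(\zeta)$, and $\|D^2e\|=\Oh(1)$. At such points, the differential
\begin{equation}\label{eq:frame}
(dw/\lambda,\ d\lambda/\lambda,\ de)
\end{equation}
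has singular values in $[\frac12,2]$, and its rows span $\operatorname{range}D\Phi(\zeta)\oplus\R\nabla e$.

\emph{Step 2: the map.}
Let $S(t)=3t^2-2t^3$ on $[0,1]$, extended by $0$ on the left and $1$ on the right. On $[0,1]$ we have $t^2\le S\le3t^2$ and $S'\ge tS'\ge\frac12\min\{S,1-S\}$. Let $\psi(t)$ equal $0$ for $t\le-1$, $(1+t)^2/4$ for $|t|\le1$, and $t$ for $t\ge1$. For $\lambda\le1/2$, put
\[
U(w,\lambda)=\Big[1-\lambda\psi\Big(\frac{1-\|w\|}\lambda\Big)\Big]\frac w{\|w\|}\in\mathbb B.
\]
This equals $w$ when $\|w\|\le1-\lambda$. Its derivative is $\Oh(1)$ and locally $\Oh(1/\lambda)$-Lipschitz. With $\mu=3(2\lambda)^{1/(2p)}$, define
\begin{align*}
z&=S(e/e_1-1),\\
y&=1-\big[1-S(e/e_1-2)\big]\big[1-S(\mu-\sqrt r)\big],\\
u&=\big[1-S(e/e_1-3)\big]\big[1-S(\mu-2)\big]\,U(w,\lambda),
\end{align*}
where $u=0$ if $\mu\ge3$, that is, if $\lambda\ge1/2$. For $e\ge4e_1$ this gives $(0,1,1)$, and we use the same value outside the tube.

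The map depends on $\mu$ only where $\mu\le3$, and there $\mu$ has bounded first and second derivatives in $\theta$. The derivative of $U(\zeta(\theta))$ is $\Oh(\lambda)$ and locally $\Oh(\lambda)$-Lipschitz. Hence $\|J\|$ and $\beta$ are $\Oh(1)$. If $y<r$, then $e<3e_1$ and $\mu<2\sqrt r$. In that case $u=U$ locally, so $\|Du\|=\Oh(\lambda)=\Oh(r^p)$. The point $\theta^0=(1+\frac32e_1)\Phi(0,\lambda)$ with $\mu=\sqrt r+\frac12$ is mapped to $(0,\frac12,\frac12)$.

\emph{Step 3: conditioning.}
Suppose that the depth $\Delta=\min\{1-\|u\|,y,1-y,z,1-z\}$ is positive. Then
\begin{equation}\label{eq:region}
e_1<e<2e_1,\qquad\sqrt r<\mu<2,\qquad\|w\|<1+\lambda\le\tfrac32,
\end{equation}
and locally $u=U$ and $y=S(\mu-\sqrt r)$. Put $t=(1-\|w\|)/\lambda>-1$ and $\Sigma=D_wU$. Differentiation gives $du=\Sigma(dw+b\,d\lambda)$ with $\|b\|\le1$, as follows. If $t\ge1$, then $\Sigma=I$ and $b=0$. If $|t|<1$, then $b=\frac{t-1}2w/\|w\|$, the tangential eigenvalues of $\Sigma$ are at least $1/3$, and its radial eigenvalue is $\psi'(t)\ge\psi(t)=(1-\|u\|)/\lambda$.

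So $J$ is the composition of \eqref{eq:frame}, a shear whose inverse has norm at most $2$, and the block-diagonal matrix with blocks
\[
\lambda\Sigma,\qquad\frac\mu{2p}S'(\mu-\sqrt r),\qquad\frac1{e_1}S'(e/e_1-1).
\]
Its least singular value is therefore at least a constant times $\min\{\lambda,\Delta\}$. Since $y\le3\mu^2$, we have $\lambda\ge\frac12(y/27)^p$. As $p\ge1$, this proves \eqref{S}.

\emph{Step 4: finite dimension.}
The parameters $\zeta$ in \eqref{eq:region} lie in a compact set. Choose a finite-dimensional subspace $\mathcal H_0\ni\theta^0$ that approximates within $\eta$ all the corresponding points $\Phi(\zeta)$ and all unit vectors in the ranges of $D\Phi(\zeta)$. If $\theta\in\mathcal H_0$ has positive depth, every unit vector in the row space of $J(\theta)$ is then within $\eta+\eta/e_1$ of $\mathcal H_0$. Take $\eta$ so that this is at most $1/2$. Restricting $\chi$ to $\mathcal H_0$ preserves all upper bounds and at worst halves $\kappa$. The image is dense by Lemma~\ref{lem:lift}, whose proof does not use density.
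\end{proof}

To prove part (b), let $r=\alpha^{1/(p+1)}$ and give two players the map of Lemma~\ref{lem:map}. Write $s_i=\ip v{u_i}$ and $y=y_1$, and set
\[
f_2=\tfrac12\|u_1-u_2\|^2,\qquad f_1=f_2+y(2s_2-s_1)+\tfrac12y^2+y+rs_1+\tfrac12(s_1+y-r)_+^2.
\]
The nonzero components of $g^v$ are
\begin{align*}
g_{u_1}&=u_1-u_2+\big[r-y+(s_1+y-r)_+\big]v,\qquad g_{u_2}=u_2-u_1,\\
g_{y}&=2s_2-s_1+y+1+(s_1+y-r)_+.
\end{align*}
This is the gradient of the convex function $\frac12(s_1+y-r)_+^2$ plus an affine field whose linear part has quadratic form $\|u_1-u_2-yv\|^2$. So $g^v$ is monotone, with norm and Lipschitz constant $\Oh(1)$.

Let $\bar g$ have components $u_1-u_2$, $u_2-u_1$ and $y+1+(y-r)_+$ in the same positions. On the slab, $g^v-\bar g$ equals $(r-y)_+v$ in the block $u_1$, up to an error $\Oh(\alpha)$. By Lemma~\ref{lem:map},
\[
\|J^\top(g^v-\bar g)\|=\Oh(r^{p+1}+\alpha)=\Oh(\alpha)
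\]
there, so Lemma~\ref{lem:hide} applies with $Z_t=0$.

At a test point with $u_1=u_2=-v$ and $y=0$, the only nonzero component of $g^v$ is $g_{u_1}=rv$. Every output in the slab thus has gap at least $r(1-\alpha)\ge r/2$. For some $v$, the expected gap is therefore at least $r/4=\frac14(4T)^{-1/(2+2p)}$.\qed

\subsection{Proof of part (c)}
Take one player, $\C=[0,1]$ and $f^\pm(x)=\pm\varepsilon x$, where $\varepsilon=\frac14\sqrt{\log(1/(4\delta))/T}\le\frac14$. The feedback is $\omega_t\chi'(\theta_t)$, where the $\omega_t$ are independent signs with mean $\pm\varepsilon$. The two gaps at $\hat x$ are $\varepsilon\hat x$ and $\varepsilon(1-\hat x)$, and the relative entropy between the two runs is at most $4T\varepsilon^2$.

The Bretagnolle--Huber inequality \cite[Chapter~2]{Tsy} states that $\Pp(\mathcal E)+\Pp'(\mathcal E^c)\ge\frac12e^{-\mathrm{KL}(\Pp\|\Pp')}$. Apply it to $\mathcal E=\{\hat x\ge1/2\}$. In one of the games, the gap is at least $\varepsilon/2$ with probability at least $\frac14(4\delta)^{1/4}>\delta$. Finally, $\log(1/(4\delta))\ge\frac13\log(1/\delta)$.\qed

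\section{The unrestricted gap on unbounded spaces}\label{app:unbounded}

Let $\phi$ be smooth, with $\phi(t)=t$ on $[-1,1]$ and $\phi'$ compactly supported. Let $\psi$ vanish on $[-1,1]$ and satisfy $\psi''=\|\phi\|_\infty|\phi''|$. Then $W(s,t)=\phi(s)\phi(t)+\psi(s)-\psi(t)$ is convex-concave, with a bounded Lipschitz gradient.

On $\X=\R^2$, with $\chi$ the identity, consider the two zero-sum games $\varepsilon^{-1}W(\varepsilon x_1,\varepsilon(x_2-b))$ for $b=\pm1$. Their equilibria are $(0,b)$, and their fields differ by $\Oh(\varepsilon)$ everywhere. Testing at $(\pm1/\varepsilon,b)$ shows that the gap over $\R^2$ is at least $|\hat x_2-b|$. With standard Gaussian noise and $\varepsilon=T^{-1/2}$, the relative entropy between the two runs is $\Oh(1)$. By the Bretagnolle--Huber inequality, every method has expected gap bounded away from zero in one of these games.

\begin{thebibliography}{99}
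\bibitem{AHR} J. Abernethy, E. Hazan, A. Rakhlin. Competing in the dark: an efficient algorithm for bandit linear optimization. COLT, 2008.
\bibitem{AG} E. Allgower, K. Georg. \emph{Numerical Continuation Methods}. Springer, 1990.
\bibitem{Arj} Y. Arjevani, Y. Carmon, J. Duchi, D. Foster, N. Srebro, B. Woodworth. Lower bounds for non-convex stochastic optimization. \emph{Math. Program.} 199, 2023.
\bibitem{Bar} A. Barakat, A. Kontogiannis, V. Pollatos, I. Panageas, A. Varvitsiotis. Online learning on hidden-convex losses via algorithmic equivalence: optimal regret, geometric barrier, and bandit feedback. arXiv:2605.26373.
\bibitem{DOr} R. D'Orazio, D. Vucetic, Z. Liu, J. L. Kim, I. Mitliagkas, G. Gidel. Solving hidden monotone variational inequalities with surrogate losses. ICLR, 2025. arXiv:2411.05228.
\bibitem{FH} J. Faraut, K. Harzallah. Distances hilbertiennes invariantes sur un espace homog\`ene. \emph{Ann. Inst. Fourier} 24, 1974.
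\bibitem{FHH} I. Fatkhullin, N. He, Y. Hu. Stochastic optimization under hidden convexity. arXiv:2401.00108.
\bibitem{VFP21} L. Flokas, E.-V. Vlatakis-Gkaragkounis, G. Piliouras. Solving min-max optimization with hidden structure via gradient descent ascent. NeurIPS, 2021.
\bibitem{Gor} E. Gorbunov, M. Danilova, D. Dobre, P. Dvurechensky, A. Gasnikov, G. Gidel. Clipped stochastic methods for variational inequalities with heavy-tailed noise. NeurIPS, 2022.
\bibitem{JNT} A. Juditsky, A. Nemirovski, C. Tauvel. Solving variational inequalities with stochastic mirror-prox algorithm. \emph{Stoch. Syst.} 1, 2011.
\bibitem{KVGP} F. Kalogiannis, E.-V. Vlatakis-Gkaragkounis, I. Gemp, G. Piliouras. Solving zero-sum convex Markov games. arXiv:2506.16120.
\bibitem{Kor} G. Korpelevich. The extragradient method for finding saddle points and other problems. \emph{Ekonom. i Mat. Metody} 12, 1976.
\bibitem{MSGP22} A. Mladenovic, I. Sakos, G. Gidel, G. Piliouras. Generalized natural gradient flows in hidden convex-concave games and GANs. ICLR, 2022.
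\bibitem{Nes} Yu. Nesterov. \emph{Introductory Lectures on Convex Optimization}. Kluwer, 2004.
\bibitem{NN} Yu. Nesterov, A. Nemirovskii. \emph{Interior-Point Polynomial Algorithms in Convex Programming}. SIAM, 1994.
\bibitem{PV} D. Patel, E.-V. Vlatakis-Gkaragkounis. Solving neural min-max games: the role of architecture, initialization \& dynamics. arXiv:2512.00389.
\bibitem{Pin} I. Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22, 1994.
\bibitem{SVMP} I. Sakos, E.-V. Vlatakis-Gkaragkounis, P. Mertikopoulos, G. Piliouras. Exploiting hidden structures in non-convex games for convergence to Nash equilibrium. NeurIPS, 2023. arXiv:2312.16609.
\bibitem{Tsy} A. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\bibitem{VFP19} E.-V. Vlatakis-Gkaragkounis, L. Flokas, G. Piliouras. Poincar\'e recurrence, cycles and spurious equilibria in gradient-descent-ascent for non-convex non-concave zero-sum games. NeurIPS, 2019.
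\end{thebibliography}
\end{document}
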